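\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Markov-perfect equilibria of the war of attrition\\ as limits of discretised games of stopping}}
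\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} This paper concerns two-player wars of attrition driven by a linear diffusion. D\'ecamps, Gensbittel and Mariotti (2026) asked whether every Markov-perfect equilibrium is a limit of equilibria of games in which stopping is confined to suitably chosen finite sets. We prove that this is so when the rewards for stopping second are excessive. When the second-mover advantage is strict, the same holds with locally finite sets. The approximating equilibria are exact, and they reproduce the given payoffs at any prescribed finite set of states. Two Brownian examples show that the answer is negative in general: finite sets may fail under a strict advantage, and locally finite sets may fail if the advantage vanishes at a single point.
\medskip

\textbf{MSC2020 subject classification}: 91A55, 91A15, 60G40, 60J60.

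\section{Introduction}

Let $X$ be a regular diffusion on an open interval $\cI\subseteq\RR$ and let $r\ge0$. In the \emph{war of attrition} $\Gamma$, player $i\in\{1,2\}$ faces the opponent $j:=3-i$ and selects a possibly randomised stopping time $\tau_i$ to maximise
\begin{equation}\label{payoff}
\cJ_i(\tau_1,\tau_2;x):=\EE_x\Big[e^{-r\tau_i}R_i(X_{\tau_i})\ind{\tau_i\le\tau_j}+e^{-r\tau_j}G_i(X_{\tau_j})\ind{\tau_j<\tau_i}\Big].
\end{equation}
The rewards are continuous and satisfy $R_i\le G_i$, so that there is an advantage in moving second. A Markov strategy consists of a closed set on which the player stops at once and a measure which specifies, through the local times of $X$, the rate of stopping elsewhere. A \emph{Markov-perfect equilibrium} (MPE) is a pair of such strategies which is a Nash equilibrium from every initial state.

We call a set $U\subset\cI$ a \emph{grid} if it has no accumulation point in $\cI$. The \emph{discretised game} $\Gamma_U$ has the same payoffs as $\Gamma$, together with the constraint
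\begin{equation}\label{constraint}
X_{\tau_i}\in U\quad\text{on }\{\tau_i<\infty\},\qquad i=1,2.
\end{equation}
If $U$ is finite then a Markov strategy of $\Gamma_U$ is a finite list of stopping rates. Our aim is to decide whether every MPE of $\Gamma$ is a limit of MPEs of discretised games.

\subsection{Background and contribution}

Equilibria of \eqref{payoff} in hitting times are known to exist under additional hypotheses. Cattiaux and Lepeltier \cite{CL} require the $G_i$ to be excessive, while Attard \cite{Attard} and De Angelis, Ferrari and Moriarty \cite{DFM} obtain threshold equilibria from conditions on the shape of the $R_i$. Randomised equilibria were analysed by D\'ecamps, Gensbittel and Mariotti \cite{DGM1} in a model of exit which extends that of Murto \cite{Murto}. In that model the stopping measures can be absolutely continuous if the players are symmetric, whereas asymmetric players randomise on two intertwined sequences of points.

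The existence of an MPE for general continuous rewards was proved independently by Christensen and Schultz \cite{CS} and by D\'ecamps, Gensbittel and Mariotti \cite{DGM2}. In \cite{CS} Kakutani's theorem is applied to games with finite stopping sets and a convergent subsequence of their equilibria is extracted (natural boundaries are then reached by exhaustion). In \cite{DGM2} the Eilenberg--Montgomery theorem is applied directly on the space of Markov strategies. Comparing the two proofs at the end of their introduction, the authors of \cite{DGM2} note that the first exhibits \emph{some} MPE as a limit of MPEs of suitably discretised games. They leave open whether this is true of \emph{all} MPEs.

We answer this question. It asks whether the finite-dimensional games detect the whole equilibrium set of $\Gamma$ or select a part of it, and compactness arguments say nothing about this, because they give no control over which limit is reached. General results on limits of games, such as those of Fudenberg and Levine \cite{FL}, recover a prescribed equilibrium from $\eps$-equilibria. Here the equilibria must be exact. A player who randomises has to be exactly indifferent, and any change in the opponent's stopping measure may destroy that indifference at distant points.

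Our method is to modify the equilibrium on short intervals in a way which leaves the payoffs outside them unchanged. We use the change of variables of Dynkin and of Dayanik and Karatzas \cite{DK}, which turns excessive functions into concave ones. As in \cite{DFM}, both players' payoffs are then straight lines wherever nobody stops, and an equilibrium can be built by fitting these lines to the graphs of the rewards. In $\Gamma$ a line must stay above the graph of $R_i$. In $\Gamma_U$ it need only do so on $U$, so that secants may be used in place of tangents. We show that this freedom suffices, provided that some grid points are placed where particular secants cross the graph. The analytic description of equilibria on which we rely (Proposition \ref{prop:char}) is a version, for continuous rewards and restricted stopping, of the variational system in \cite{DGM1} and of the properties of best replies in \cite{DGM2}.

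\subsection{Outline of main results}

Suppose first that $G_1$ and $G_2$ are excessive. Then every MPE of $\Gamma$ is the limit of MPEs on an increasing sequence of finite grids with dense union (Theorem \ref{thm:main}). The strategies converge in the topology of \cite{DGM2} and the payoffs converge locally uniformly. On any finite set fixed in advance, the payoffs are equal to those of the given equilibrium. No smoothness of the rewards is needed, and the stopping sets and measures are arbitrary.

The same conclusion holds with possibly infinite grids if, for each player, either $G_i$ is excessive or $R_i<G_i$. Finite grids are again enough if near each endpoint of $\cI$ one of the players never stops. It follows that a single sequence of grids can be found whose limiting equilibrium payoffs are precisely the MPE payoffs of $\Gamma$ (Corollary \ref{cor:all}).

Without such conditions the answer is negative, even for pure equilibria and even if only the payoffs are required to converge. In Theorem \ref{thm:ex1} we have $R_i<G_i$, and there is an MPE with strictly negative payoffs, although on every finite grid the only MPE is that nobody stops. In Theorem \ref{thm:ex2} we have $R_i<G_i$ except at one point, and there is an MPE which is not approached along any sequence of grids, finite or infinite, that becomes dense.

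\subsubsection{Conditions on the rewards}

Excessivity of $G_i$ means that the winner of the war prefers to win early. It holds when $G_i$ is the value of a subsequent stopping problem, and it is a standing assumption in \cite{DGM1}, where $R_i=G_i$ on a whole interval is allowed. All equilibria of that model are therefore limits along finite grids. Under either of our two conditions, the transformed payoff of a player is concave near every point at which that player is willing to stop. This is what makes secants useful. In both counterexamples concavity fails near a point, of $\cI$ or of its boundary, at which the two players' stopping points accumulate in alternation.

\medskip
Section \ref{sec:setting} describes the games and reduces them to a system of conditions on $[0,1]$. Section \ref{sec:construction} constructs the approximating equilibria and Section \ref{sec:examples} gives the counterexamples. The Appendix contains the proofs of two auxiliary results.

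\section{Setting}\label{sec:setting}

We adopt the model of \cite{DGM2}. Throughout the paper $i$ and $j$ denote different players.

\subsection{The game and its discretisations}

The process $X$ is a weak solution of $dX_t=\mathfrak b(X_t)dt+\sigma(X_t)dB_t$ on $\cI=(\alpha,\beta)$. The coefficients are continuous, $\sigma>0$, and both endpoints are natural. The functions $R_i\le G_i$ are continuous on $\cI$, and each $f\in\{R_1,R_2,G_1,G_2\}$ satisfies, for all $x\in\cI$,
\begin{equation}\label{integr}
\EE_x\Big[\sup_{t\ge0}e^{-rt}|f(X_t)|\Big]<\infty,\qquad \lim_{t\to\infty}e^{-rt}f(X_t)=0\quad\PP_x\text{-a.s.}
\end{equation}
Both players receive zero if nobody stops. They randomise by means of private devices, independent of $X$ and of each other.

A \emph{Markov strategy} is a pair $m=(\mu,S)$, where $S$ is closed in $\cI$ and $\mu$ is a Radon measure on $\cI\setminus S$. It prescribes stopping at
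\[
\gamma:=\inf\{t\ge0: X_t\in S\text{ or }A_t\ge E\},\qquad A_t:=\int L^x_t\,\mu(dx),
\]
where $L^x$ is the local time of $X$ and $E$ is the player's private unit exponential variable. We regard $m$ as a measure which equals $\mu$ outside $S$ and gives infinite mass to every point of $S$. We write $m^n\to m$ if
\begin{equation}\label{conv}
\begin{gathered}
m^n(J)\to\infty\ \text{ for every open interval $J$ which meets $S$},\\
m^n\to\mu\ \text{ vaguely on }\cI\setminus S.
\end{gathered}
\end{equation}
By the portmanteau theorem this is convergence in the topology of \cite{DGM2}, in which the masses of open rational intervals are lower semicontinuous and those of closed ones are upper semicontinuous. It is proved there that this topology is compact and metrisable. We use that fact only in Corollary \ref{cor:all}.

\begin{definition}
Let $U$ be a grid or let $U=\cI$. A pair $(m_1,m_2)$ of Markov strategies carried by $U$ is an MPE of $\Gamma_U$ if, for every initial state, neither player can increase the payoff \eqref{payoff} by switching to another randomised stopping time which satisfies \eqref{constraint}. In particular $\Gamma=\Gamma_\cI$.
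\end{definition}

\subsection{A change of variables}\label{sec:change}

If $r=0$ and $X$ is recurrent then \eqref{integr} forces all rewards to vanish, and every pair of strategies is an equilibrium. We leave this trivial case aside. For $r>0$ let $\psi$ and $\phi$ be the increasing and decreasing fundamental solutions of $\frac12\sigma^2u''+\mathfrak bu'=ru$ (see \cite{BS}, Ch.~II). For $r=0$ let $s$ be the scale function and put $\psi=s-s(\alpha+)$ and $\phi=s(\beta-)-s$, replacing either function by $1$ if it is infinite. Set
\[
h:=\psi+\phi,\qquad \Phi:=\psi/h,\qquad Y_t:=\Phi(X_t),\qquad H_t:=e^{-rt}h(X_t).
\]
Then $\Phi$ is a $C^2$ diffeomorphism of $\cI$ onto $(0,1)$, and $H$ and $HY$ are local martingales. For a function $f$ on $\cI$ let $\hat f:=(f/h)\circ\Phi^{-1}$. This is the transformation of \cite{DK}, normalised so that the new state space is bounded.

If $f$ satisfies \eqref{integr} and $T_z$ is the hitting time of $z>x$, dominated convergence gives
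\[
\psi(x)\frac{|f(z)|}{\psi(z)}=\EE_x\big[e^{-rT_z}|f(X_{T_z})|\ind{T_z<\infty}\big]\longrightarrow0\qquad\text{as }z\uparrow\beta.
\]
The same argument applies at $\alpha$. Hence $\hat R_i$ and $\hat G_i$ belong to the space $C_0$ of continuous functions on $[0,1]$ which vanish at $0$ and $1$.

Let $\ell^y$ be one half of the local time of $Y$. Then $A_t=\int\ell^y_t\,\hat\mu(dy)$, where $\hat\mu$ is the image of $(2/\Phi')\mu$ under $\Phi$. The map $(\mu,S)\mapsto(\hat\mu,\Phi(S))$ and its inverse preserve \eqref{conv}. \emph{From now on we work on $(0,1)$ and omit the hats.} The \emph{payoff} of player $i$ under a pair of Markov strategies is the function $v_i$ given by $\cJ_i(\gamma_1,\gamma_2;x)=h(x)v_i(\Phi(x))$. Second derivatives are understood as distributions.

\begin{prop}\label{prop:char}
Let $U$ be a grid or let $U=(0,1)$. Let $m_i=(\mu_i,S_i)$, $i=1,2$, be carried by $U$ and put $\cO:=(0,1)\setminus(S_1\cup S_2)$. Then $(m_1,m_2)$ is an MPE of $\Gamma_U$ with payoffs $(v_1,v_2)$ if and only if, for $i=1,2$,
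\begin{itemize}
\item[\rm(E1)] $v_i\in C_0$ and $v_i\ge R_i$ on $U$;
\item[\rm(E2)] $v_i=R_i$ on $S_i\cup(\cO\cap\supp\mu_i)$, and $v_i=G_i$ on $S_j$;
\item[\rm(E3)] $-v_i''\ge(G_i-v_i)\mu_j$ on $(0,1)\setminus S_j$, with equality on $\cO$.
\end{itemize}
\end{prop}
The proof is in Appendix \ref{app:char}.

\subsection{Sufficient conditions and notation}

We say that the original reward $G_i$ is \emph{excessive} if $e^{-rt}G_i(X_t)$ is a supermartingale under every $\PP_x$. Optional stopping at the exit times of intervals shows that its transform is then concave. In the new variables our hypothesis reads as follows.

\begin{ass}\label{ass}
For each $i=1,2$, either $G_i$ is concave or $R_i<G_i$ on $(0,1)$.
\end{ass}

\begin{definition}[\textbf{Notation}]
Given an MPE of $\Gamma$ with payoffs $(v_1,v_2)$, we put
\[
S:=S_1\cup S_2,\qquad D_i:=G_i-v_i,\qquad C_i:=\{y\in(0,1):v_i(y)=R_i(y)\},\qquad Z:=C_1\cap C_2.
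\]
An interval $J\subseteq[0,1]$ is \emph{tame} for player $i$ if $G_i$ is concave on $[0,1]$ or if $D_i>0$ on $J$.
\end{definition}

Assumption \ref{ass} is used only through the following consequence:
\begin{equation}\label{tame}
\text{every point of $C_i$ has a neighbourhood which is tame for player $i$.}
\end{equation}
The next lemma is proved in Appendix \ref{app:tame}.

\begin{lemma}\label{lem:tame}
Let $J$ be tame for player $i$.
\begin{itemize}
\item[i)] On $J$ the function $v_i$ is concave and $D_i\ge0$.
\item[ii)] On any interval contained in $J\cap\cO$, either $D_i>0$ or $D_i\equiv0$.
\item[iii)] If $a\in J\setminus(S_j\cup\{0\})$ and $(a,b)\subseteq J\cap\cO$, then $D_i(y)\le2D_i(z)$ whenever $a<y\le z$ and $z$ is close enough to $a$. The symmetric statement holds at right endpoints.
\end{itemize}
\end{lemma}

\section{Construction of equilibria on grids}\label{sec:construction}

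In this section Assumption \ref{ass} is in force and $(m_1,m_2)$ is an MPE of $\Gamma$ with payoffs $(v_1,v_2)$.

\begin{theorem}[\textbf{Approximation of an equilibrium}]\label{thm:main}
For any grid $U_0$ there are grids $U_0\subseteq U_1\subseteq\cdots$ with dense union and, for $n\ge1$, MPEs $(m_1^n,m_2^n)$ of $\Gamma_{U_n}$ with payoffs $(v^n_1,v^n_2)$ such that, for $i=1,2$,
\[
m_i^n\to m_i,\qquad v_i^n\to v_i\ \text{ uniformly},\qquad v_i^n=v_i\ \text{ on }U_{n-1}.
\]
If $U_0$ is finite, all the $U_n$ can be taken finite in each of the following cases:
\begin{itemize}
\item[(a)] $G_1$ and $G_2$ are concave;
\item[(b)] near each of the endpoints $0$ and $1$, at least one of $m_1$, $m_2$ vanishes.
\end{itemize}
\end{theorem}

Section \ref{sec:patch} defines the local modifications that we use. We construct them in Section \ref{sec:one} when only one player randomises and in Section \ref{sec:two} when both do. They are assembled in Section \ref{sec:proof}.

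\subsection{Patches}\label{sec:patch}

A \emph{cell} is an interval $[a,b]\subseteq[0,1]$ with $a<b$. It is \emph{free} if $(a,b)\subseteq\cO$.

\begin{definition}
A \emph{patch} on a cell $[a,b]$ consists, for $i=1,2$, of a continuous function $w_i$ on $[a,b]$ and a finite measure $\nu_i$ carried by a finite subset of $[a,b]\setminus(S_i\cup\{0,1\})$, such that
\begin{itemize}
\item[\rm(P1)] $w_i=v_i$ at $a$ and $b$;
\item[\rm(P2)] $w_i=R_i$ and $w_j\ge R_j$ at each atom of $\nu_i$, except possibly at endpoints which lie in $S$;
\item[\rm(P3)] $-w_i''=(G_i-w_i)\nu_j$ on $(a,b)$;
\item[\rm(P4)] $\Delta_i(p)\ge D_i(p)\nu_j\{p\}$ for $p\in\{a,b\}\setminus(S_j\cup\{0,1\})$, with equality if $p\in\cO$. Here
\[
\Delta_i(a):=v_i'(a+)-w_i'(a+),\qquad\Delta_i(b):=w_i'(b-)-v_i'(b-).
\]
\end{itemize}
Its \emph{errors} are the uniform errors $\max_{[a,b]}|w_i-v_i|$ and the mass errors $|\nu_i([a,b])-\mu_i((a,b))|$. The latter are counted only for those $i$ such that $[a,b]$ is disjoint from $S_i\cup\{0,1\}$. A free cell is \emph{good} if it admits patches with arbitrarily small errors.
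\end{definition}

The one-sided derivatives in (P4) are finite by (E3). Suppose that patches $(w^-,\nu^-)$ and $(w^+,\nu^+)$ are given on $[a,p]$ and $[p,b]$, and let $w_i$ be the function obtained by joining $w_i^-$ and $w_i^+$. If $p\notin S_j$ then (P4) and (E3) give
\begin{equation}\label{glue}
\begin{split}
w_i'(p-)-w_i'(p+)&=\Delta_i^-(p)+\big(v_i'(p-)-v_i'(p+)\big)+\Delta_i^+(p)\\
&\ge D_i(p)\big(\nu_j^-\{p\}+\mu_j\{p\}+\nu_j^+\{p\}\big),
\end{split}
\end{equation}
with equality if $p\in\cO$. Thus for $p\in\cO$ the measures $\nu_i^-+\mu_i\{p\}\delta_p+\nu_i^+$ define a patch on $[a,b]$. Its uniform errors are the maxima of those of the two parts, and its mass errors are at most their sums. In particular a free cell which is divided into finitely many good cells is good.

The simplest patches use chords. For $p\in\{a,b\}$ let $k_p$ be the affine function which equals $1$ at $p$ and $0$ at the other endpoint. If $v_i$ is concave on $[a,b]$ and $w_i$ is its chord, integration by parts gives
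\begin{equation}\label{chord}
\Delta_i(p)=\int_{(a,b)}k_p(y)\,(-v_i'')(dy).
\end{equation}
Let $[a,b]\subset\cO$ and suppose that for each $j$ with $\mu_j((a,b))>0$ we have $a,b\in C_j$ and $[a,b]$ is tame for player $i$. For such $j$ set
\begin{equation}\label{weights}
\nu_j:=\sum_{p\in\{a,b\}}\delta_p\int_{(a,b)}k_p(y)\frac{D_i(y)}{D_i(p)}\,\mu_j(dy),
\end{equation}
reading the ratio as $1$ if $D_i\equiv0$ (see Lemma \ref{lem:tame}-ii)). For any other $j$ set $\nu_j:=0$, and note that $v_i$ is then affine. By \eqref{chord} and (E3), these measures and the two chords form a patch, which we call the \emph{chord patch}. Within a fixed compact tame interval of $\cO$, the ratio in \eqref{weights} tends to $1$ uniformly as $b-a\to0$. Hence, for chord patches on non-overlapping cells of that interval, the uniform errors and the sum of the mass errors tend to zero with the largest length of a cell.

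Finally, to \emph{refine a partition at a closed set $F$} means to add to it the first and the last point of $F$ in each cell which meets $F$. Afterwards every cell whose interior meets $F$ has both endpoints in $F$.

\subsection{The case of one randomising player}\label{sec:one}

Where $D_i$ changes sign, chords may require negative stopping rates. We then use instead a quadrature rule for $\mu_j$, corrected so that the value and the slope of $v_i$ are reproduced exactly at both ends of the cell. The correction is found by the usual Brouwer argument for local controllability.

\begin{lemma}\label{lem:one}
If $[a,b]\subset\cO$ and $\mu_i((a,b))=0$ for some $i$, then $[a,b]$ is good.
\end{lemma}
\begin{proof}
The function $v_j$ is affine on $[a,b]$, and we always take $w_j=v_j$ and $\nu_i=0$. By \eqref{tame} and compactness we may subdivide, and assume either that $[a,b]$ is tame for player $i$ or that $v_i>R_i$ on $[a,b]$. In the first case we take a fine partition, refine it at $C_j$ and use the chord patch on every cell. This is possible because $C_j$ carries $\mu_j$ on $\cO$.

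Suppose then that $v_i>R_i$ on $[a,b]$, and drop the index $i$ from $v_i$, $G_i$ and $D_i$. Let $\lambda$ be the restriction of $\mu_j$ to $(a,b)$ and let $K\subseteq C_j\cap[a,b]$ be its support.
\medskip

\noindent\emph{Step 1 (Two matching conditions).}
For a finite measure $\nu$ on $K$, let $w[\nu]$ be the unique continuous solution on $\RR$ of the Volterra equation
\[
w(y)=v(a)+v'(a+)(y-a)-\int_K(y-z)^+\big(G(z)-w(z)\big)\,\nu(dz).
\]
By (E3) we have $w[\lambda]=v$ on $[a,b]$. Gronwall's lemma bounds $w[\nu]$ and its Lipschitz constant on $[a,b]$ in terms of $\nu(K)$. By the Arzel\`a--Ascoli theorem and uniqueness, $\nu\mapsto w[\nu]$ is therefore continuous from the weak topology to $C([a,b])$.

The difference $e:=w[\nu]-w[\lambda]$ vanishes to the left of $a$, is affine to the right of $b$, and satisfies $e''=e\lambda-(G-w[\nu])(\nu-\lambda)$. Let $u=(u_1,u_2)$ be a basis of solutions of $u''=u\lambda$ on $\RR$. Integrating $(e'u-eu')'=ue''-eu''$, we find that $eu'-e'u$ is equal on $(b,\infty)$ to
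\[
\Psi(\nu):=\int_K u\,(G-w[\nu])\,d(\nu-\lambda)\in\RR^2.
\]
The Wronskian of $u$ is not zero, so $\Psi(\nu)=0$ implies that $e=0$ on $[b,\infty)$. If in addition $\nu$ has finite support, then $w_i:=w[\nu]$ and $\nu_j:=\nu$ satisfy (P1), (P3) and (P4). If $\nu$ is also close to $\lambda$ then the errors are small and $w_i>R_i$, so that (P2) holds. It remains to find finitely supported zeros of the continuous map $\Psi$ close to $\lambda$, apart from one degenerate case.
\medskip

\noindent\emph{Step 2 (The degenerate case).}
Suppose that $K\cap\{D\ne0\}$ has at most one point. Move all the mass which $\lambda$ gives to $\{D=0\}$, if there is any, to a single point of $K\cap\{D=0\}$. The resulting measure $\nu$ has finite support and the same total mass as $\lambda$, and $D\nu=D\lambda$. Hence $w[\nu]=w[\lambda]$ and we have a patch with no error.
\medskip

\noindent\emph{Step 3 (A fixed point).}
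Otherwise take distinct points $z_1,z_2\in K\cap\{D\neq0\}$. A nonzero solution of $u''=u\lambda$ has at most one zero (Appendix \ref{app:ode}), so the vectors $u(z_1)$ and $u(z_2)$ are linearly independent. Choose continuous functions $0\le\chi_k\le1$ with $\chi_k(z_k)=1$. If their supports are small enough, the matrix $M$ with columns $\int uD\chi_k\,d\lambda$, $k=1,2$, is invertible. For small $\theta\in\RR^2$ put $f_\theta:=1+\theta_1\chi_1+\theta_2\chi_2>0$. Continuity of $w[\,\cdot\,]$ gives
\[
\Psi(f_\theta\lambda)=\sum_{k=1}^2\theta_k\int u\,(G-w[f_\theta\lambda])\chi_k\,d\lambda=M\theta+o(|\theta|).
\]
So for every small $\rho>0$ we have $|\theta-M^{-1}\Psi(f_\theta\lambda)|\le\rho/2$ on the disc $|\theta|\le\rho$.

Let $\lambda_n\to\lambda$ weakly, with $\lambda_n$ finitely supported in $K$. If $\theta^n\to\theta$ then $f_{\theta^n}\lambda_n\to f_\theta\lambda$, and therefore $\Psi(f_\theta\lambda_n)\to\Psi(f_\theta\lambda)$ uniformly on the disc. For large $n$ the continuous map $\theta\mapsto\theta-M^{-1}\Psi(f_\theta\lambda_n)$ sends the disc into itself. At a fixed point we have $\Psi(f_\theta\lambda_n)=0$. Taking $\rho$ small and then $n$ large makes $f_\theta\lambda_n$ as close to $\lambda$ as we wish.
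\end{proof}

\subsection{The case of two randomising players}\label{sec:two}

The main difficulty comes from points at which the two supports accumulate in alternation, since each randomisation point there sustains the indifference at the next. The following lemma cuts such a chain. It also deals with points near which a stopping measure has infinite mass.

\begin{lemma}\label{lem:end}
Let $[a,b]$ be free with $a\in S\cup Z\cup\{0\}$. If $a=0$, assume (a) or (b) of Theorem \ref{thm:main}. Then for every $\delta>0$ there are $c\in(a,b)$ with $c-a<\delta$ and a patch on $[a,c]$ with errors at most $\delta$. The symmetric statement holds at right endpoints.
\end{lemma}
\begin{proof}
We may decrease $b$ at will. Put $K_i:=(a,b)\cap\supp\mu_i\subseteq C_i$ and assume that each $K_i$ either is empty or accumulates at $a$. If both are empty then the $v_i$ are affine, and we take $w_i=v_i$ and $\nu_i=0$.
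\medskip

\noindent\emph{Step 1 ($K_i=\emptyset$ and $a\in S_j\cup\{0\}$ for some $i$).}
Here neither the slope of $w_i$ at $a$ nor the mass of $\nu_j$ is constrained. Define
\[
T(y):=v_i(y)-v_i(a)-(y-a)v_i'(y+),\qquad y\in(a,b).
\]
This function is right-continuous and $dT=(y-a)D_i(y)\mu_j(dy)$. We claim that there are points $z$ arbitrarily close to $a$ such that
\begin{equation}\label{Tclaim}
T(z)=0,\qquad\text{or}\qquad z\in K_j\ \text{ and }\ T(z)D_i(z)>0.
\end{equation}
Suppose that an interval $(a,y_0]$ contains no such point. Then at each jump of $T$ in this interval the left limit $T(y-)=T(y)-(y-a)D_i(y)\mu_j\{y\}$ is nonzero and has the sign of $T(y)$. So the sign of $T$ is locally constant, hence constant. Since $TD_i\le0$ on $K_j$, the function $|T|$ is non-increasing, and $|T|\ge|T(y_0)|>0$. The quotient $q(y):=(v_i(y)-v_i(a))/(y-a)$ satisfies $q'=-T/(y-a)^2$ almost everywhere, and so
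\[
|q(y)-q(y_0)|\ge|T(y_0)|\Big(\frac1{y-a}-\frac1{y_0-a}\Big).
\]
Multiplying by $y-a$ and letting $y\downarrow a$ contradicts the continuity of $v_i$. This proves the claim.

Take $z$ as in \eqref{Tclaim} and $c>z$, both close to $a$, and take on $[z,c]$ a patch with small errors from the proof of Lemma \ref{lem:one}. On $[a,z]$ let $w_i$ be the chord of $v_i$ and let $w_j=v_j$, which is affine. Then
\[
w_i'(z-)-w_i'(z+)=\frac{T(z)}{z-a}+D_i(z)\nu_j\{z\}.
\]
If $T(z)\ne0$ we add to $\nu_j$ the positive mass $T(z)/((z-a)D_i(z))$ at $z\in C_j$. This gives the required patch.
\medskip

\noindent\emph{Step 2 (The remaining cases: choice of secants).}
We first check that $[a,b]$ may be assumed tame for both players. If $a=0$ then both $K_i$ accumulate at $0$, so (b) fails and (a) holds. If $a>0$ then $a\in C_j$ whenever $K_j\ne\emptyset$. If $K_i=\emptyset$ then $a\notin S_j$, as Step 1 does not apply, and thus $a\in S_i\cup Z\subseteq C_i$. Hence $a\in Z$ and \eqref{tame} applies.

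We shall choose $c$ close to $a$ and $c_1,c_2\in(a,c]$. We let $w_i$ be the chord of $v_i$ on $[a,c_i]$ and put $w_i=v_i$ on $[c_i,c]$. The points are to satisfy
\begin{equation}\label{secant}
\mu_j((c_i,c))=0\quad\text{and}\quad w_j(c_i)=R_j(c_i)\qquad\text{whenever }K_j\ne\emptyset.
\end{equation}
If one of $K_1,K_2$ is empty, or if $K_1\cap K_2$ accumulates at $a$, we take for $c_1=c_2=c$ a point which belongs to every nonempty $K_j$.

Otherwise we may assume that $K_1$ and $K_2$ are disjoint. They are closed in $(a,b)$ and both accumulate at $a$. Hence, arbitrarily close to $a$, there are $p<c$ with $p\in K_1$, $c\in K_2$ and $(p,c)$ disjoint from $K_1\cup K_2$. Put $c_1:=c$. Since $v_1$ is concave, its chord satisfies
\[
w_1(p)\le v_1(p)=R_1(p),\qquad w_1(c)=v_1(c)\ge R_1(c).
\]
Let $c_2\in[p,c]$ be a point at which $w_1=R_1$. We also have $w_2(c_1)=v_2(c)=R_2(c)$, and \eqref{secant} follows.
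\medskip

\noindent\emph{Step 3 (The remaining cases: stopping rates).}
If $K_j=\emptyset$, or if $D_i\equiv0$ on $(a,b)$, then $w_i=v_i$ is affine and we set $\nu_j=0$. Otherwise Lemma \ref{lem:tame}-ii) gives $D_i>0$ on $(a,b)$, and also $D_i(a)>0$ if $a\in\cO$. Let $\lambda_j$ be the restriction of $\mu_j$ to $(a,c)$. By \eqref{secant} it is carried by $(a,c_i]$. We give $\nu_j$ the atom
\[
\nu_j\{c_i\}:=\int\frac{y-a}{c_i-a}\,\frac{D_i(y)}{D_i(c_i)}\,\lambda_j(dy)
\]
and, only if $a\in\cO$, the further atom
\[
\nu_j\{a\}:=\int\frac{c_i-y}{c_i-a}\,\frac{D_i(y)}{D_i(a)}\,\lambda_j(dy).
\]
By \eqref{chord} and (E3), the product $D_i(c_i)\nu_j\{c_i\}$ equals $w_i'(c_i-)-w_i'(c_i+)$ if $c_i<c$, and it equals $\Delta_i(c)$ if $c_i=c$. In particular it is finite. Since $v_i$ is affine on $[c_i,c]$, we obtain (P3), and (P4) at $c$. If $a\in\cO$ then (P4) at $a$ follows from \eqref{chord}, and if $a\in S_i\setminus S_j$ it follows from concavity. Property (P2) holds at $c_i$ by \eqref{secant} and because $w_i(c_i)=v_i(c_i)$. It holds at an atom at $a$ because $a\in Z$.

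The uniform errors tend to zero as $c\downarrow a$ by continuity of the $v_i$. If $a\notin S_j\cup\{0\}$ and $c$ is close to $a$, the ratios of values of $D_i$ in both integrals are at most $2$, by Lemma \ref{lem:tame}-iii) and by continuity respectively. Hence $\nu_j([a,c])\le2\mu_j((a,c))\to0$, and the mass errors tend to zero as well.
\end{proof}

\begin{prop}\label{prop:good}
Every free cell contained in $(0,1)$ is good. Under (a) or (b) of Theorem \ref{thm:main}, every free cell is good.
\end{prop}
\begin{proof}
Let first $[a,b]\subset\cO\setminus Z$. Each of its points lies outside some $C_i$, and so has a neighbourhood on which $\mu_i$ vanishes. The cell is therefore good by compactness and Lemma \ref{lem:one}.

Next let $[a,b]\subset\cO$ with $(a,b)\cap Z=\emptyset$. At each endpoint which lies in $Z$ we use Lemma \ref{lem:end} on a short piece. What remains is a cell of the previous kind, so $[a,b]$ is good.

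Now let $[a,b]\subset\cO$ be arbitrary. By \eqref{tame} it can be divided into finitely many cells which either avoid $Z$ or are tame for both players, and we need only treat the latter. Take a fine partition and refine it at $Z$. On the cells with both endpoints in $Z$ we use chord patches, whose combined errors are small. The other cells are finitely many and their interiors avoid $Z$, so they are good. Hence $[a,b]$ is good.

Finally, endpoints in $S\cup\{0,1\}$ are handled by another application of Lemma \ref{lem:end}, which leaves a cell contained in $\cO$.
\end{proof}

\subsection{Assembling the patches}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $U_{n-1}$ has been constructed and put $\eps:=1/n$.
\medskip

\noindent\emph{Step 1 (The partition).}
Choose a locally finite partition of $(0,1)$ into cells of length at most $\eps$, whose points include $U_{n-1}$. We call these cells \emph{blocks}, and we require that
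\begin{equation}\label{block}
\text{a block which meets $S_i$ is either tame for player $i$ or not charged by $m_j$.}
\end{equation}
In general we let the partition accumulate at $0$ and $1$, so that every block lies in $(0,1)$. Since $S_i\subseteq C_i$, \eqref{tame} and compactness allow us to secure the first alternative in \eqref{block}. If $U_{n-1}$ is finite and (a) or (b) holds, we take instead a finite partition of $[0,1]$. Under (a) condition \eqref{block} is automatic. Under (b) it holds for the two extreme blocks if they are short enough, and it can be arranged in between as before. In all cases $v_i$ is concave on each block which meets $S_i$, by Lemma \ref{lem:tame}-i) or by (E3).

Let $N_i:=S_i\cap\{D_i=0\}$. In each block add the first and last points of each of the closures in $[0,1]$ of $S_1$, $S_2$, $N_1$ and $N_2$. Let $P\subset(0,1)$ be the resulting set of partition points. Each new cell either is free, or has an interior which meets $S$ and both endpoints in $S\cup\{0,1\}$.
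\medskip

\noindent\emph{Step 2 (A patch on every cell).}
On a free cell $[a,b]$ we take a patch with errors at most $\eps(b-a)$, using Proposition \ref{prop:good}. On any other cell $[a,b]$ we let $w_1$ and $w_2$ be the chords. We put $\nu_j=0$ unless the block containing the cell is disjoint from $S_j\cup\{0,1\}$ and is charged by $\mu_j$. In that case $a,b\in S_i$, the block is tame for player $i$, and we put
\[
\nu_j:=\sum_{p\in\{a,b\}}\delta_p\int_{(a,b)}k_p(y)\vartheta_p(y)\,\mu_j(dy),\qquad\vartheta_p(y):=\min\Big\{1,\frac{D_i(y)}{D_i(p)}\Big\},
\]
with $\vartheta_p:=1$ if $D_i(p)=0$. Only (P4) needs checking. An endpoint $p\notin S_j\cup\{0,1\}$ lies in $S_i$, so $v_i$ is concave on the cell and $\Delta_i(p)\ge0$. If $\nu_j\ne0$ then \eqref{chord} and (E3) give
\[
\Delta_i(p)\ge\int_{(a,b)}k_pD_i\,d\mu_j\ge D_i(p)\nu_j\{p\}.
\]

\noindent\emph{Step 3 (An equilibrium on a grid).}
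Let $U_n$ consist of $P$ and the atoms of all the patches. This is a grid, and it is finite if $P$ is. Let $v_i^n$ be obtained by joining the functions $w_i$, and define
\[
S_i^n:=S_i\cap P,\qquad\mu_i^n:=\sum_{\text{cells}}\nu_i+\sum_{p\in P\setminus S_i}\mu_i\{p\}\delta_p.
\]
On each cell $[a,b]$ the difference $|v_i^n-v_i|$ is bounded either by $\eps(b-a)$ or by the oscillation of $v_i$ on the cell. Hence $v_i^n\in C_0$ and $v_i^n\to v_i$ uniformly. Moreover $v_i^n=v_i$ on $P\supseteq U_{n-1}$.

Conditions (E1) and (E2) for $\Gamma_{U_n}$ now follow from (P1), (P2) and the same conditions for $\Gamma$. Condition (E3) follows from (P3) inside the cells and from \eqref{glue} at the points of $P$. By Proposition \ref{prop:char}, the strategies $m_i^n:=(\mu_i^n,S_i^n)$ form an MPE of $\Gamma_{U_n}$ with payoffs $v_i^n$.
\medskip

\noindent\emph{Step 4 (Convergence of the strategies).}
We have $S_j^n\subseteq S_j$, and each point of $S_j$ is within $\eps$ of $S_j^n$ for large $n$. This gives the first part of \eqref{conv}.

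Let $f$ be continuous with compact support in $(0,1)\setminus S_j$, and let $K$ be a compact neighbourhood of its support in that set. For large $n$ all blocks meeting $\supp f$ lie in $K$. Let $e_n$ be the sum of the mass errors of $\nu_j$ over their cells. Writing $\omega_f$ for the modulus of continuity of $f$, we have
\[
\Big|\int f\,d\mu_j^n-\int f\,d\mu_j\Big|\le\omega_f(\eps)\mu_j(K)+\|f\|_\infty\,e_n.
\]
The free cells contribute at most $\eps$ to $e_n$. Any other cell $[a,b]$ with $\mu_j((a,b))>0$ contributes $\sum_p\int_{(a,b)}k_p(1-\vartheta_p)\,d\mu_j$. Let $y\in(a,b)$. If $D_i(y)>0$ then $1-\vartheta_p(y)\le\min\{1,\omega_{D_i}(\eps)/D_i(y)\}$.

Suppose that $D_i(y)=0$. Then either $y\in N_i$, or $y$ lies in a component of $(a,b)\cap\cO$ on which $D_i\equiv0$, by Lemma \ref{lem:tame}-ii). Since the cell is not free, such a component has an endpoint in $(a,b)$, and that endpoint belongs to $N_i$. Thus $(a,b)$ meets $N_i$ in both cases. In this block only the extreme points of $S_i$ and of $N_i\subseteq S_i$ were added, so $a,b\in N_i$ and $\vartheta_a=\vartheta_b=1$. We conclude by dominated convergence that
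\[
e_n\le\eps+\int_{K\cap\{D_i>0\}}\min\Big\{1,\frac{\omega_{D_i}(\eps)}{D_i}\Big\}\,d\mu_j\longrightarrow0.\qedhere
\]
\end{proof}

Since the grid $U_0$ in Theorem \ref{thm:main} is arbitrary, one sequence of grids can serve all equilibria. The second half of the next proof adapts to our setting the closedness arguments of \cite{CS} and \cite{DGM2}.

\begin{coroll}\label{cor:all}
There is an increasing sequence of grids $U_n$ with dense union, finite if $G_1$ and $G_2$ are concave, with the following properties. Every MPE of $\Gamma$ is the limit of MPEs of $\Gamma_{U_n}$ along a subsequence. A pair of functions is the payoff of an MPE of $\Gamma$ if and only if it is the uniform limit of MPE payoffs of $\Gamma_{U_n}$ along a subsequence.
\end{coroll}
\begin{proof}
The MPEs of $\Gamma$, paired with their payoffs, form a separable metric space. List a countable dense subset so that each element occurs infinitely often. By Theorem \ref{thm:main} we can choose $U_n\supseteq U_{n-1}$, of mesh at most $1/n$, such that $\Gamma_{U_n}$ has an MPE within $1/n$ of the $n$th element. This proves the first assertion and the `only if' part of the second.

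Conversely let $(m_1^n,m_2^n)$ be MPEs along a subsequence, with payoffs $v_i^n$ converging uniformly to some functions $v_i$. Then (E1) holds with $U=(0,1)$. Deleting the atoms of $\mu_i^n$ on $S_j^n$ preserves (E1)--(E3), because $G_j-v_j^n=G_j-R_j\ge0$ there. We may thus assume that $v_i^n=R_i$ at every point charged by $m_i^n$. By compactness we may also assume that $m_i^n\to m_i=(\mu_i,S_i)$. Then $v_i=R_i$ on $S_i\cup\supp\mu_i$, and (E3) passes to the limit by \eqref{conv}.

Suppose that $v_i(p)\ne G_i(p)$ at some $p\in S_j$. On a neighbourhood $J$ of $p$, and for large $n$, the function $G_i-v_i^n$ has constant sign and modulus at least some $\eta>0$. So $J$ avoids $S_j^n$, and it also avoids $S_i^n$ if the sign is negative. For a smooth $f\ge0$ supported in $J$ with $f(p)>0$, (E3) gives $\eta\int f\,d\mu_j^n\le|\int v_i^nf''\,dy|$. The right-hand side is bounded, which contradicts \eqref{conv}. Hence (E2) holds and Proposition \ref{prop:char} applies.
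\end{proof}

\section{Equilibria which cannot be approximated}\label{sec:examples}

Let $X$ be a standard Brownian motion and let $r=1/2$. Then $h(x)=2\cosh x$ and $\Phi(1-\Phi)=h^{-2}$. Every Lipschitz function in $C_0$ is therefore the transform of a bounded continuous function on $\RR$, which satisfies \eqref{integr}. We may thus specify our examples by Lipschitz rewards on $[0,1]$.

In an MPE of a discretised game, (E3) shows that both payoffs are affine on every open interval which neither strategy charges. At the other points we have the following.

\begin{lemma}\label{lem:active}
Consider an MPE on a grid, with payoffs $(w_1,w_2)$. Let $p$ be charged by one of the strategies and suppose that $R_k(p)<G_k(p)$ for $k=1,2$. Then for some $i$ we have $w_i(p)=R_i(p)$ and $w_i'(p-)\ge w_i'(p+)$.
\end{lemma}
\begin{proof}
Choose $i$ with $p\in S_i$ if this is possible, and otherwise choose $i$ with $\mu_i\{p\}>0$. By (E2) we have $w_i(p)=R_i(p)<G_i(p)$, and hence $p\notin S_j$. Now apply (E3).
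\end{proof}

\subsection{The case of finite grids}

Let $F_1:=\{2^{-1},2^{-3},\dots\}$ and $F_2:=\{2^{-2},2^{-4},\dots\}$. Let $V_i$ be equal to $y^2-y$ on $F_j\cup\{0,1\}$ and affine on each gap of that set. With $d_i(y):=\dist(y,F_i\cup\{0,1\})$, define
\begin{equation}\label{ex}
R_i(y):=V_i(y)-\tfrac18\,y\,d_i(y),\qquad G_i(y):=V_i(y)+\tfrac18\,y\,d_j(y).
\end{equation}
These are Lipschitz functions in $C_0$, and on $(0,1)$ we have $R_i<G_i$ and $V_i<0$. A gap $(s,t)$ satisfies $t\le4s$, and on it $V_i(y)/y=s+t-1-st/y$. The derivative of this quotient is at least $s/t\ge1/4$. Since $d_i$ is $1$-Lipschitz,
\begin{equation}\label{star}
R_i(y)/y\ \text{ increases strictly from $-1$ to $0$ on }(0,1].
\end{equation}

\begin{theorem}[\textbf{Failure of finite grids}]\label{thm:ex1}
With the rewards \eqref{ex}, the pure strategies $(0,F_1)$ and $(0,F_2)$ form an MPE of $\Gamma$ with the strictly negative payoffs $(V_1,V_2)$. For every finite grid $U$, the only MPE of $\Gamma_U$ is the one in which nobody stops, and its payoffs are zero.
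\end{theorem}
\begin{proof}
We have $V_i\ge R_i$ with equality on $F_i$, and $V_i=G_i$ on $F_j$. Also $V_i$ is locally affine outside $F_j$. The first claim thus follows from Proposition \ref{prop:char}. Since $R_i\le0$, the same proposition shows that never stopping is an MPE of $\Gamma_U$.

Suppose that some MPE of $\Gamma_U$, with payoffs $(w_1,w_2)$, charges a point. Let $p$ be the smallest such point, let $i$ be as in Lemma \ref{lem:active}, and let $q$ be the next point of $U\cup\{1\}$. By (E1) and \eqref{star} we have $w_i(q)\ge R_i(q)>qR_i(p)/p$. Since $w_i$ is affine on $[p,q]$,
\begin{equation}\label{slope}
w_i'(p-)\ge w_i'(p+)>R_i(p)/p.
\end{equation}
But $w_i$ is affine on $[0,p]$ and vanishes at $0$, so $w_i'(p-)=R_i(p)/p$. This is a contradiction.
\end{proof}

In this equilibrium each player accepts a loss only because the opponent may otherwise inflict one at a neighbouring point. On a finite grid the chain has a first link, at which it unravels. By Theorem \ref{thm:main} the equilibrium is nevertheless a limit along infinite grids.

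\subsection{The case of an advantage which vanishes at one point}

We now move the accumulation point into the interior. For convenience we identify the state space with $(-1,1)$ by an affine map. On $[0,1]$ we keep the rewards \eqref{ex}, and on $[-1,0]$ we set
\begin{equation}\label{ex2}
R_i:=\Lambda,\qquad G_i:=2\Lambda,\qquad\text{where }\Lambda(y):=\min\{-y,1+y\}.
\end{equation}
Thus $R_i<G_i$ on $(-1,1)\setminus\{0\}$.

\begin{theorem}[\textbf{Failure of all fine grids}]\label{thm:ex2}
With the rewards \eqref{ex} and \eqref{ex2}, the game $\Gamma$ has a pure MPE whose payoffs are strictly negative on $(0,1)$. If $U$ is any grid which meets $[-1/2,0]$, then in every MPE of $\Gamma_U$ nobody stops in $(0,1)$ and both payoffs are non-negative there.
\end{theorem}
\begin{proof}
Take $S_1=F_1\cup\{-1/2,0\}$, $S_2=F_2\cup\{0\}$ and $\mu_1=\mu_2=0$. Let $(v_1,v_2)$ be equal to $(\Lambda,2\Lambda)$ on $[-1,0]$ and to $(V_1,V_2)$ on $[0,1]$. Conditions (E1) and (E2) are immediate. The function $v_2$ is locally affine outside $S_1$. The function $v_1$ is locally affine outside $S_2$, except for a concave corner at $-1/2\in S_1$. So (E3) holds and we have an MPE.

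Now consider an MPE of $\Gamma_U$ with payoffs $(w_1,w_2)$, and let $b$ be the largest point of $U\cap[-1/2,0]$. Suppose that a point of $(0,1)$ is charged. As $U$ does not accumulate at $0$, there is a smallest such point $p$. Exactly as before, \eqref{slope} holds for some $i$ with $w_i(p)=R_i(p)$. Since $w_i$ is affine on $[b,p]$, \eqref{slope} and \eqref{star} give
\[
w_i(b)<\frac{R_i(p)}{p}\,b\le-b=R_i(b),
\]
which contradicts (E1). Hence both $w_i$ are affine on $[b,1]$, with $w_i(b)\ge R_i(b)\ge0$ and $w_i(1)=0$.
\end{proof}

\begin{remark}
Even when both alternatives in Assumption \ref{ass} hold, the grids in Theorem \ref{thm:main} must be adapted to the game. Given any sequence of grids, choose $p\in(0,1)$ outside their union and set
\[
G_1(y)=G_2(y)=y(1-y),\qquad R_1(y)=-|y-p|\,G_1(y),\qquad R_2=-G_2.
\]
By Proposition \ref{prop:char} there is an MPE in which player 1 stops at $p$ and player 2 never stops, and it has $v_1=0$ and $v_2>0$. On the given grids each player can secure a non-negative payoff by waiting, while $R_1$ and $R_2$ are strictly negative at every grid point. By Lemma \ref{lem:active} nobody stops, and both payoffs are zero.
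\end{remark}

\appendix
\section{Appendix}

\subsection{A linear equation}\label{app:ode}

Let $\lambda$ be a finite measure and $\xi$ a finite signed measure on a bounded interval. The initial value problem for $u''=u\lambda-\xi$ is a Volterra equation, which has a unique solution by successive approximation and Gronwall's lemma. For a continuous function $e$ on $[a,b]$ we have the comparison principle
\begin{equation}\label{comp}
e''\le e\lambda\ \text{ on }(a,b),\quad e(a)\ge0,\quad e(b)\ge0\qquad\Longrightarrow\qquad e\ge0.
\end{equation}
Indeed, on a component of $\{e<0\}$ the function $e$ would be concave with zero boundary values. Applying \eqref{comp} to $\pm u$ shows that a nonzero solution of $u''=u\lambda$ has at most one zero. Consequently the equation $u''=u\lambda-\xi$ has exactly one solution with given values at $a$ and $b$.

\subsection{Proof of Proposition \ref{prop:char}}\label{app:char}

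Let $y=\Phi(x)\in(a,b)$ with $[a,b]\subset(0,1)$, and let $\rho$ be the exit time of $Y$ from $(a,b)$. Up to time $\rho$ the processes $H$ and $HY$ are bounded martingales. Hence $Y_{\cdot\wedge\rho}$ is a martingale under the probability $d\QQ:=h(x)^{-1}H_\rho\,d\PP_x$. Moreover $\EE_x[H_\tau\zeta]=h(x)\EE^\QQ[\zeta]$ for every randomised stopping time $\tau\le\rho$ and every bounded $\zeta$ known at time $\tau$. If $u$ is a difference of convex functions, the It\^o--Tanaka formula shows that $u(Y_t)-\int\ell^z_t\,u''(dz)$ is a local $\QQ$-martingale up to time $\rho$. In particular
\begin{equation}\label{exit}
\QQ(Y_\rho=b)=\frac{y-a}{b-a},\qquad\EE^\QQ[\ell^z_\rho]\le y-a.
\end{equation}
We write $A^i$ and $\gamma_i$ for the additive functional and the stopping time of $m_i$. Steps 1 to 3 prove necessity and Step 4 proves sufficiency.
\medskip

\noindent\emph{Step 1 (Elementary bounds).}
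Let $(m_1,m_2)$ be an MPE. If an affine function $q$ dominates $|R_i|$ and $|G_i|$, then $Hq(Y)$ is a non-negative supermartingale, and so $|v_i|\le q$. Such a $q$ can be chosen with $q(0)$, or with $q(1)$, arbitrarily small. Thus $v_i$ is bounded and tends to zero at both endpoints.

Immediate stopping gives $v_i\ge R_i$ on $U$. By \eqref{payoff} we have $v_i=R_i$ on $S_i$ and $v_i=G_i$ on $S_j\setminus S_i$. On $S_1\cap S_2$ player $i$ could obtain $G_i\ge R_i$ by waiting, so $v_i=G_i$ there too.

The strong Markov property and the lack of memory of the exponential law give
\begin{equation}\label{dp1}
v_i(y)=\EE^\QQ\Big[R_i(Y_{\gamma_i})\ind{\gamma_i\le\gamma_j,\,\gamma_i<\rho}+G_i(Y_{\gamma_j})\ind{\gamma_j<\gamma_i\wedge\rho}+v_i(Y_\rho)\ind{\rho\le\gamma_1\wedge\gamma_2}\Big].
\end{equation}
Player $i$ may also wait until $\rho$ and only then start to use $m_i$. Therefore
\begin{equation}\label{dp2}
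v_i(y)\ge\EE^\QQ\Big[G_i(Y_{\gamma_j})\ind{\gamma_j<\rho}+v_i(Y_\rho)\ind{\rho\le\gamma_j}\Big].
\end{equation}

\noindent\emph{Step 2 (Continuity).}
Let $[a,b]\subset\cO$ and let $u$ solve
\begin{equation}\label{both}
-u''=(R_i-u)\mu_i+(G_i-u)\mu_j
\end{equation}
on $(a,b)$, with $u=v_i$ at $a$ and $b$. Up to time $\rho$ the process
\begin{equation}\label{mart}
e^{-A^1_t-A^2_t}u(Y_t)+\int_0^te^{-A^1_s-A^2_s}\big(R_i(Y_s)\,dA^i_s+G_i(Y_s)\,dA^j_s\big)
\end{equation}
is a bounded $\QQ$-martingale, and its expectation at $\rho$ is the right-hand side of \eqref{dp1}. So $u=v_i$ on $[a,b]$. Thus $v_i$ is continuous on $\cO$ and solves \eqref{both} there.

Next let $a\in S_1\cup S_2$, fix $b>a$ close to $a$, and let $y\downarrow a$. By \eqref{exit} we have $\QQ(Y_\rho=a)\to1$. If $a\in S_j$ then $v_i(a)=G_i(a)$, and all limit points of $v_i(y)$ lie between the minimum and the maximum of $G_i$ on $[a,b]$, by \eqref{dp2} and \eqref{dp1} respectively. If $a\in S_i\setminus S_j$ then $v_i(a)=R_i(a)$, and
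\[
\QQ(\gamma_j<\rho)\le\EE^\QQ[A^j_\rho]\le(y-a)\mu_j([a,b])\longrightarrow0.
\]
By \eqref{dp1} the limit points then lie between the minimum and the maximum of $R_i$ on $[a,b]$. Letting $b\downarrow a$ proves right-continuity at $a$, and left-continuity is symmetric. This gives (E1).
\medskip

\noindent\emph{Step 3 (The differential inequality).}
On a component of $(0,1)\setminus S_j$ fix a continuous $g$ with $g''=(G_i-v_i)\mu_j$. For $[a,b]$ in this component let $u$ solve $-u''=(G_i-u)\mu_j$ on $(a,b)$, with $u=v_i$ at the endpoints. Using \eqref{mart} with $A^i$ replaced by zero, we see that $u$ is the right-hand side of \eqref{dp2}. So $u\le v_i$, and $-(u+g)''=(v_i-u)\mu_j\ge0$. Thus on every such $[a,b]$ the function $v_i+g$ dominates a concave function with the same boundary values. It is therefore concave, which is the inequality in (E3).

Comparing with \eqref{both} gives $(R_i-v_i)\mu_i\ge0$ on $\cO$. But $v_i\ge R_i$ on $U$, which carries $\mu_i$. Hence $(R_i-v_i)\mu_i=0$ on $\cO$. By continuity this completes (E2), and by \eqref{both} it gives the equality in (E3).
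\medskip

\noindent\emph{Step 4 (Verification).}
Assume (E1)--(E3). Take $(a,b)=(1/n,1-1/n)$, and denote its exit time by $\rho_n$ and the hitting time of $S_k$ by $T_k$. By (E3) the process
\[
e^{-A^j_t}v_i(Y_t)+\int_0^te^{-A^j_s}G_i(Y_s)\,dA^j_s
\]
is a bounded $\QQ$-supermartingale up to the exit time of $Y$ from any compact subinterval of $[a,b]\setminus S_j$. By bounded convergence it remains one up to $T_j\wedge\rho_n$. Let $\tau$ be a stopping time satisfying \eqref{constraint}. We apply optional stopping at $\tau\wedge T_j\wedge\rho_n$, and use that $v_i=G_i$ on $S_j$ and $v_i\ge R_i$ on $U$. With $\eta_n:=|v_i(1/n)|+|v_i(1-1/n)|$ we obtain
\[
h(x)v_i(y)\ge\EE_x\Big[H_\tau R_i(Y_\tau)\ind{\tau\le\gamma_j,\,\tau<\rho_n}+H_{\gamma_j}G_i(Y_{\gamma_j})\ind{\gamma_j<\tau\wedge\rho_n}\Big]-h(x)\eta_n.
\]
As $n\to\infty$ we have $\eta_n\to0$ and $\rho_n\to\infty$. By \eqref{integr} the expectation converges to the expected reward \eqref{payoff} of $\tau$ against $m_j$. The resulting bound extends to randomised $\tau$ by conditioning on player $i$'s device.

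Finally, (E2) and (E3) imply that $v_i$ solves \eqref{both} on $\cO$. So \eqref{mart} with $u=v_i$ is a bounded $\QQ$-martingale up to $T_1\wedge T_2\wedge\rho_n$. By (E2), the value of $v_i$ on $S_1\cup S_2$ is the reward which player $i$ receives there. The same passage to the limit now gives $h(x)v_i(y)=\cJ_i(\gamma_1,\gamma_2;x)$. Hence $(m_1,m_2)$ is an MPE with payoffs $(v_1,v_2)$.\qed

\subsection{Proof of Lemma \ref{lem:tame}}\label{app:tame}

If $D_i>0$ on $J$ then $J$ avoids $S_j$. In this case i) follows from (E3), ii) is trivial and iii) follows from continuity. Suppose therefore that $G_i$ is concave.

By (E2), a component of $\{D_i<0\}$ lies in $\cO$. On it $D_i''=G_i''+D_i\mu_j\le0$, and $D_i$ vanishes at its endpoints, which is impossible. Hence $D_i\ge0$, and by (E3) the function $v_i$ is locally concave outside $S_j$. At the points of $S_j$ it touches its concave majorant $G_i$. A continuous function which has a local supporting line from above at every interior point is concave, and this proves i).

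On $\cO$ we have $D_i''\le D_i\mu_j$. Let $[y,c]\subset\cO$, and let $u$ solve $u''=u\mu_j$ to the left of $c$ with $u(c)=0$ and $u'(c-)=-1$. Then $u$ is positive and decreasing there, and \eqref{comp} gives
\begin{equation}\label{harnack}
D_i(z)\ge D_i(y)\,u(z)/u(y),\qquad y\le z\le c.
\end{equation}
So positivity of $D_i$ propagates to the right within a component of $\cO$, and by symmetry also to the left. This proves ii). For iii) fix $c\in(a,b)$. The measure $\mu_j$ is finite on $(a,c)$, so $u$ has a finite positive limit at $a$. Hence $u(z)/u(y)\ge1/2$ for $a<y\le z$ with $z$ close to $a$, and \eqref{harnack} gives the claim.\qed

\end{document}
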